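\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A simple counterexample for Calabi--Yau threefolds]
{A simple counterexample to the N\'eron--Ogg--Shafarevich criterion
for Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chmiel and Oczko showed that a Calabi--Yau threefold over a $p$-adic field can
have unramified and crystalline middle cohomology without having potentially
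good reduction. We give a short proof, valid over $\QQ_p$ for every odd
prime $p$. Our threefold has an \'etale double cover with good reduction, which
controls its cohomology. Smooth models are excluded by evaluating one rational
function at two points.
\end{abstract}

\maketitle

\section{Introduction}

As in \cite{CO}, we call a smooth projective variety $Y$ \emph{Calabi--Yau} if
$\omega_Y\simeq\mc{O}_Y$ and $H^i(Y,\mc{O}_Y)=0$ for $0<i<\dim Y$. Over a
$p$-adic field, one may ask whether the Galois action on the middle cohomology
of $Y$ decides if $Y$ has good reduction.

For elliptic curves it does, by the N\'eron--Ogg--Shafarevich criterion
\cite{ST}. For K3 surfaces the criterion holds up to an unramified extension of
the base field, under a semistable reduction hypothesis \cite{LM,CLL}. Chmiel
and Oczko \cite{CO} proved that it fails for threefolds, even if all finite
extensions are allowed. Their theorem is the case $p>5$, $K=\QQ_p(\sqrt p)$,
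$i=3$ of the following statement.

\begin{theorem*}
For every odd prime $p$ there is a Calabi--Yau threefold $Y$ over $\QQ_p$ with
the following properties:
\begin{itemize}
\item for every finite extension $K/\QQ_p$ and every $i$, the representation of
$G_K=\operatorname{Gal}(\overline K/K)$ on $H^i_{\et}(Y_{\overline K},\QQ_\ell)$
is unramified if $\ell\neq p$ and crystalline if $\ell=p$;
\item there is no finite extension $L/\QQ_p$ for which $Y_L$ is the generic
fiber of a smooth proper algebraic space over $\mc{O}_L$.
\end{itemize}
\end{theorem*}

The example in \cite{CO} is a resolved double octic from a family of Cynk and
van Straten \cite{CvS}. Its cohomology is computed from a semistable model with
the log-crystalline weight spectral sequence. Smooth models are excluded by a
birational comparison of special fibers and the Weil conjectures.

We use a different threefold, for which none of these steps is needed. It is a
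free quotient $Y=(S\times E)/\langle\sigma\rangle$, where $S$ is a K3 surface,
$E$ is an elliptic curve and $\sigma$ is an involution. Both $S$ and $E$ have
good reduction, and this gives the first property. For the second, we find a
function on $Y$ whose divisor is divisible by $2$ and which, over every $L$,
takes both the value $1$ and a uniformizer as values. A smooth model would force
their valuations to have the same parity. Note that $Y$ is not simply connected;
neither the definition nor the theorem of \cite{CO} asks for this.

The closest earlier work is that of Liedtke and Matsumoto
\cite[Theorem~3.6]{LM}, who construct Enriques surfaces with bad reduction whose
K3 covers have good reduction; see also \cite[Theorem~5.4]{CLL} and \cite{Zhao}.
These are arithmetic versions of the flower pot degenerations of Horikawa and
Persson \cite{Hor,Per}. Our surface $S$ is a variant of their example, written
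in Horikawa's form as a double cover of $\PP^1\times\PP^1$, and the use of a
$p^2$-term to obtain a smooth model follows \cite{LM}. Quotients of $S\times E$
are a familiar source of Calabi--Yau threefolds \cite{Voi,Bor,FHSV}, and the
parity lemma is a local form of the Chevalley--Weil theorem \cite{CW}. What we
add is the combination. The parity argument applies directly to any model of the
threefold, so we never have to relate such a model to a model of a surface. No
result of \cite{CO}, \cite{CvS} or \cite{LM} is used in the proof.

Section~\ref{sec:construction} defines $Y$. The two parts of the Main Theorem
are proved in Sections~\ref{sec:cohomology} and~\ref{sec:no-model}.

\section{Construction}\label{sec:construction}

Fix an odd prime $p$, and let $s,t,u$ be affine coordinates on three copies of
$\PP^1$. We read a polynomial of degree at most $2$ in one of these coordinates
as a binary quadratic form. For instance, the form $s$ has simple zeros at $0$
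and $\infty$. Consider the following forms of bidegree $(2,2)$:
\[
A=s(t^2-1),\qquad B=(s^2-1)t,\qquad C=(s^2+1)(t^2+1).
\]
Let $S$ be the double cover of $\PP^1\times\PP^1$ over $\QQ_p$ defined, in the
total space of $\mc{O}(2,2)$, by
\begin{equation}\label{eq:S}
w^2=A^2+B^2-p^2C^2.
\end{equation}

\begin{proposition}\label{prop:K3}
The hypersurface $\mc{S}\subset(\PP^1)^3_{\ZZ_p}$ given by
\begin{equation}\label{eq:model}
(B+pC)\,u^2+2A\,u-(B-pC)=0
\end{equation}
is smooth over $\ZZ_p$, and its generic fiber is isomorphic to $S$. In
particular, $S$ is a K3 surface with a smooth projective model.
\end{proposition}

\begin{proof}
The common zeros of $A$ and $B$ are the points of
$\{0,\infty\}^2\cup\{\pm1\}^2$, and $C$ vanishes at none of them. Hence over
$\QQ_p$ the three coefficients of \eqref{eq:model} have no common zero. The
quadratic formula
\[
u=\frac{w-A}{B+pC}=\frac{B-pC}{w+A},\qquad
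w=(B+pC)\,u+A=(B-pC)\,u^{-1}-A
\]
therefore defines mutually inverse morphisms between $S$ and $\mc{S}_{\QQ_p}$.
Indeed, at each point one of the two fractions is not $0/0$, and one of the two
expressions for $w$ is regular.

The special fiber of $\mc{S}$ has equation $M+2N=0$, where
\[
M=(s^2-1)\cdot t\cdot(u^2-1),\qquad N=s\cdot(t^2-1)\cdot u .
\]
For each variable, the two factors involving it have simple zeros and no common
zero on $\PP^1$. At a geometric point of the special fiber there are two cases.

\emph{Case $M=N=0$.} At most three of the six factors vanish, so one of the
products $M,N$ has exactly one vanishing factor. Differentiate with respect to
the variable of that factor (or its inverse, at $\infty$). The derivative of
this product is nonzero. The derivative of the other product is zero, because
it has a vanishing factor in another variable. So the point is smooth.

\emph{Case $MN\neq0$.} Put $\varphi(z)=z-z^{-1}$. Near the point the equation
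reads
\[
\varphi(s)\,\varphi(u)/\varphi(t)=-2 .
\]
At a singular point, $\varphi'(z)=1+z^{-2}$ would vanish at each of $s,t,u$,
giving $\varphi(s)^2=\varphi(t)^2=\varphi(u)^2=-4$. Squaring the equation would
then give $-4=4$, which is false in odd characteristic.

Thus the non-smooth locus of $\mc{S}\to\Spec\ZZ_p$ misses the special fiber. It
is closed and $\mc{S}$ is proper, so it is empty. Finally, a smooth surface of
degree $(2,2,2)$ in $(\PP^1)^3$ is a K3 surface.
\end{proof}

The surface $S$ has the involution
\[
\iota(s,t,w)=(-s,-t,-w).
\]
It is covered by four affine charts, with coordinates
\[
(s,\,t,\,w),\quad (1/s,\,t,\,w/s^2),\quad (s,\,1/t,\,w/t^2),\quad
\bigl(1/s,\,1/t,\,w/(st)^2\bigr).
\]
In each chart the equation of $S$ is again \eqref{eq:S}, and $\iota$ negates all
three coordinates. The origin does not lie on $S$, since the right-hand side of
\eqref{eq:S} equals $-p^2$ there. Hence $\iota$ has no geometric fixed points.
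The residue form $\eta=ds\wedge dt/w$ has the same expression, up to sign, in
all four charts. It therefore generates $\omega_S$, and $\iota^*\eta=-\eta$.

Let $E$ be the elliptic curve $y^2=x^3-x$ over $\QQ_p$, with origin $O$. Its
discriminant is $64$, so its equation defines a smooth projective model $\mc{E}$
over $\ZZ_p$. Put
\[
X=S\times E,\qquad \sigma=\iota\times[-1],\qquad Y=X/\langle\sigma\rangle,
\]
and let $q\colon X\to Y$ be the quotient map.

\begin{theorem}\label{th:CY}
The map $q$ is finite \'etale, and $Y$ is a Calabi--Yau threefold over $\QQ_p$.
\end{theorem}

\begin{proof}
Since $\iota$ acts freely, so does $\sigma$. Hence $q$ is finite \'etale and $Y$
is a smooth, projective, geometrically connected threefold. The involution
$\sigma$ negates both $\eta$ and $dx/y$. The nowhere vanishing form
$\eta\wedge dx/y$ is thus invariant, and it descends to a generator of
$\omega_Y$.

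As $H^1(S,\mc{O}_S)=0$, the K\"unneth formula gives
\[
H^1(X,\mc{O}_X)=H^1(E,\mc{O}_E),\qquad H^2(X,\mc{O}_X)=H^2(S,\mc{O}_S).
\]
These spaces are Serre dual to the lines spanned by $dx/y$ and $\eta$, so
$\sigma$ acts on both by $-1$. Therefore
$H^i(Y,\mc{O}_Y)=H^i(X,\mc{O}_X)^\sigma=0$ for $i=1,2$.
\end{proof}

\section{Unramified and crystalline cohomology}\label{sec:cohomology}

Let $K$ be a finite extension of $\QQ_p$, with maximal unramified subextension
$K_0$. Recall that a representation $H$ of $G_K$ is \emph{unramified} if inertia
acts trivially, and that a $p$-adic representation $H$ is \emph{crystalline} if
$\dim_{K_0}(B_{\mathrm{cris}}\otimes H)^{G_K}=\dim_{\QQ_p}H$. Both properties
pass to subrepresentations; for the second, see \cite[\S1.5]{Fon}. We need only
the standard fact that good reduction implies them.

\begin{lemma}[{\cite[Exp.~XVI]{SGA4} for $\ell\neq p$; \cite{Fal,Tsuji} for
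$\ell=p$}]\label{lem:good}
If $\mc{Z}$ is a smooth projective scheme over $\mc{O}_K$, then every
$G_K$-representation $H^i_{\et}(\mc{Z}_{\overline K},\QQ_\ell)$ is unramified if
$\ell\neq p$ and crystalline if $\ell=p$.
\end{lemma}

The first part of the Main Theorem follows.

\begin{theorem}\label{th:cohomology}
For every $i$, the $G_K$-representation $H^i_{\et}(Y_{\overline K},\QQ_\ell)$ is
unramified if $\ell\neq p$ and crystalline if $\ell=p$.
\end{theorem}

\begin{proof}
The $G_K$-equivariant map
\[
q^*\colon H^i_{\et}(Y_{\overline K},\QQ_\ell)\longrightarrow
H^i_{\et}(X_{\overline K},\QQ_\ell)
\]
is injective, because its composite with the trace map is multiplication by $2$.
By Proposition~\ref{prop:K3}, $X_K$ has the smooth projective model
$(\mc{S}\times_{\ZZ_p}\mc{E})_{\mc{O}_K}$. Apply Lemma~\ref{lem:good} to this
model and pass to the subrepresentation.
\end{proof}

This argument uses $\sigma$ only on the generic fiber. It does not require
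$\sigma$ to extend to the model.

\section{Absence of a smooth model}\label{sec:no-model}

Let $L$ be any finite extension of $\QQ_p$. Let $\pi$ be a uniformizer of $L$,
and let $v$ be the valuation with $v(\pi)=1$.

\begin{definition}
A \emph{smooth model} of a smooth, projective, geometrically connected variety
$V$ over $L$ is a smooth proper algebraic space $\mc{V}$ over $\mc{O}_L$ with
generic fiber isomorphic to $V$.
\end{definition}

In \cite{CO} the special fiber is also required to be a scheme. We exclude
smooth models without this assumption.

\begin{lemma}\label{lem:parity}
Suppose that $V$ has a smooth model. Let $f\in L(V)^\times$ satisfy $\dv(f)=2D$
for a divisor $D$ on $V$. Then $v(f(P))$ has the same parity for all points
$P\in V(L)$ outside the support of $D$.
\end{lemma}

\begin{proof}
Let $\mc{V}$ be a smooth model. Its special fiber $V_0$ is connected, by
Zariski's connectedness theorem. Every $P\in V(L)$ extends to a section
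$\overline P\colon\Spec\mc{O}_L\to\mc{V}$, by the valuative criterion of
properness. Both facts hold for proper algebraic spaces as they do for schemes
\cite{Stacks}.

Being smooth and connected, $V_0$ is a prime divisor, and $V_0=\dv(\pi)$. Let
$m$ be the order of $f$ along $V_0$. Then on $\mc{V}$ we have
\[
\dv(\pi^{-m}f)=2\overline D,
\]
where $\overline D$ is obtained by taking the closure of each component of $D$.
Since $\mc{V}$ is regular, $\overline D$ is a Cartier divisor. If $P$ lies
outside the support of $D$, then $\overline P^{\,*}\overline D$ is defined and
equals $n$ times the closed point, for some $n\in\ZZ$. Pulling back the
displayed equality gives $v(f(P))=m+2n$, and $m$ does not depend on $P$.
\end{proof}

The next theorem completes the proof of the Main Theorem.

\begin{theorem}\label{th:bad}
The threefold $Y_L$ has no smooth model.
\end{theorem}

\begin{proof}
The rational function $s^2$ on $X_L$ is $\sigma$-invariant, so $s^2=q^*f$ for a
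rational function $f$ on $Y_L$. We have $q^*\dv(f)=2\dv(s)$, and \'etale
pullback preserves multiplicities. Hence $\dv(f)=2D$ for a divisor $D$ supported
on the image of $\{s=0\}\cup\{s=\infty\}$.

Let $d\in\{1,\pi\}$. We construct a point $P_d\in Y(L)$ with $f(P_d)=d$. On the
curve $t=0$, equation \eqref{eq:S} becomes
\[
w^2=s^2-p^2(s^2+1)^2 .
\]
Since $v(p^2)\geq2>v(d)$, the element $1-p^2(d+1)^2/d$ is congruent to $1$
modulo $\pi$. As $p$ is odd, Hensel's lemma shows that it equals $c^2$ for some
$c\in L$. Choosing a square root of $d$, we obtain a point
\[
Q_d=\bigl((\sqrt d,\;0,\;c\sqrt d),\;O\bigr)\in S(\overline L)\times
E(\overline L).
\]
An element of $G_L$ either fixes $\sqrt d$ or negates it, so it sends $Q_d$ to
$Q_d$ or to $\sigma(Q_d)$. Therefore $P_d=q(Q_d)$ belongs to $Y(L)$. It lies
outside the support of $D$, and $f(P_d)=d$.

Thus $v(f(P_1))=0$ and $v(f(P_\pi))=1$. By Lemma~\ref{lem:parity}, $Y_L$ has no
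smooth model.
\end{proof}

\end{document}
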